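\documentclass[prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An Elementary Resolution of the Identity for the Discrete Basis of Intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freidel and Hnybida showed that products of spinor brackets, although linearly dependent, resolve the identity on the space of SU(2) intertwiners with explicit diagonal weights. We prove this for every valence and all spins by applying one instance of the Leibniz rule repeatedly. No group integral, determinant or generating functional is evaluated, and the products are not assumed to span. In the 4-valent case we deduce the exact scalar product of these states, which turns out to be the harmonic projector in six variables.
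\end{abstract}

\maketitle

\section{Introduction}

Since the work of Schwinger and Bargmann \cite{Schwinger,Bargmann}, the coupling of angular momenta has been treated as a problem about polynomials in spinors. In this language the space of $n$-valent intertwiners
\be
\cH_{\bj}\equiv \mathrm{Inv}_{\mathrm{SU}(2)}\left[V^{j_1}\otimes\cdots\otimes V^{j_n}\right],\qquad \bj=(j_1,\dots,j_n),
\ee
consists of the invariant polynomials in $n$ spinors that have degree $2j_i$ in the $i$-th one.

The simplest such polynomials are products of the brackets $[z_i|z_j\ket$. They are in general neither orthogonal nor independent. The central theorem of Freidel and Hnybida \cite[Theorem III.2]{FH} is that they nevertheless resolve the identity, as the coherent intertwiners of Livine and Speziale \cite{LS} do, but with a finite sum in place of an integral. This is the theorem for which we give a simpler proof.

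Several derivations are known. The one in \cite{FH} computes the norm of a generating functional by Gaussian integration, expands a $4\times4$ determinant, restricts it to the Pl\"ucker quadric and compares two power series. It also takes as known that the bracket products span $\cH_\bj$. General valence is treated in \cite{FHexact,thesis} through the generating functional of the theta graph. The shortest route we know in the literature starts from the formula of Freidel and Livine \cite{FL},
\be\label{haar}
\int_{\mathrm{SU}(2)}\rd g\; e^{\mathrm{Tr}(gX)}=\sum_{J\geq0}\frac{(\det X)^J}{J!\,(J+1)!},
\ee
see also \cite{BL,H,BGHY}. There one writes the invariant projector as the group average of the reproducing kernel, proves (\ref{haar}) for complex matrices $X$, converts $\det X$ to brackets by the Cauchy--Binet formula, and expands. The integral can be avoided by combining the norm of the U($n$) coherent states \cite{FL} with the irreducibility theorem of \cite{FLfine}. The case in which all spins are $1/2$ is recorded by Beach and Sandvik \cite[Eq.~(27)]{BS}.

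We will see that none of these tools is needed. If one removes a bracket from an intertwiner and puts it back, in all possible ways, the intertwiner is multiplied by $J(J+1)$, where $J=\sum_i j_i$. After $J$ removals only a number is left, and this number is the overlap with a bracket product. That is the whole proof.

Its ingredients are classical. The one-step identity is the $2\times2$ Capelli identity applied to an invariant, and it can also be obtained by summing the formula for $\vec J_i\cdot\vec J_j$ given in \cite{FL}. Lowering the degree with Cayley's $\Omega$ operator is the traditional way to show that brackets generate the invariants \cite{Weyl}. What we add is the observation that this descent is already the resolution of the identity, once its constants are kept and $\Omega$ is read as the adjoint of a bracket. We prove the identity from scratch, since it takes one line.

Section \ref{sec_basis} contains the complete proof. Sections \ref{sec_four} and \ref{sec_scalar} recover the linear relations, the orthogonal bases and the scalar product of the 4-valent states, again without generating functionals. Section \ref{sec_action} gives a condensed derivation of the twisted Regge action of \cite{FH}.

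\section{The Discrete Basis}\label{sec_basis}

We work with polynomials in $n$ spinors $z_i=(\alpha_i,\beta_i)\in\mathbb C^2$, on which SU(2) acts diagonally. They carry the Bargmann scalar product, defined by the invariant measure $\rd\mu(z)=\pi^{-2}e^{-\bra z|z\ket}\rd^4z$ for each spinor. We need only its basic properties \cite{Bargmann}: distinct monomials are orthogonal, $\bra1|1\ket=1$, and multiplication by a variable is adjoint to differentiation in that variable. Hence multiplication by the invariant bracket
\be
[z_i|z_j\ket=\alpha_i\beta_j-\alpha_j\beta_i
\qquad\text{is adjoint to}\qquad
F_{ij}\equiv\pa_{\alpha_i}\pa_{\beta_j}-\pa_{\beta_i}\pa_{\alpha_j}.
\ee
Since SU(2) acts unitarily and commutes with the first operator, it commutes with $F_{ij}$.

We take $J=\sum_i j_i$ to be an integer, since otherwise invariance under $-1$ forces $\cH_\bj=0$. Write $\beta\cdot\pa_\alpha=\sum_i\beta_i\pa_{\alpha_i}$, and so on. An intertwiner $f\in\cH_\bj$ is annihilated by the generators $\beta\cdot\pa_\alpha$ and $\alpha\cdot\pa_\alpha-\beta\cdot\pa_\beta$, and has total degree $2J$. Thus
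\be\label{inv}
(\beta\cdot\pa_\alpha) f=0,\qquad (\alpha\cdot\pa_\alpha) f=(\beta\cdot\pa_\beta) f=Jf .
\ee

For a family $k$ of non-negative integers $k_{ij}=k_{ji}$, $i\neq j$, the discrete state $|k\ket$ is the polynomial
\be
(z|k\ket\equiv\frac{[z]^k}{k!},\qquad [z]^k\equiv\prod_{i<j}[z_i|z_j\ket^{k_{ij}},\qquad k!\equiv\prod_{i<j}k_{ij}!\,.
\ee
It belongs to $\cH_\bj$ when $\sum_{l\neq i}k_{il}=2j_i$ for all $i$. We denote the set of such $k$ by $K_\bj$.

\subsection{Identity Decomposition}

\begin{theorem}\label{thm_main}
For every valence $n$ and all spins $\bj$,
\be\label{res}
\mathbf 1_{\cH_\bj}=\sum_{k\in K_\bj}\frac{|k\ket\bra k|}{\|k\|^2},\qquad\text{with the weights}\quad \|k\|^2\equiv\frac{(J+1)!}{k!}.
\ee
\end{theorem}

\begin{proof}
The antisymmetry of $F_{ij}$ and the Leibniz rule give
\[
\sum_{i<j}[z_i|z_j\ket F_{ij}
=\sum_{i,j}\alpha_i\beta_j\left(\pa_{\alpha_i}\pa_{\beta_j}-\pa_{\beta_i}\pa_{\alpha_j}\right)
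=(\alpha\cdot\pa_\alpha)(\beta\cdot\pa_\beta)-(\alpha\cdot\pa_\beta)(\beta\cdot\pa_\alpha)+\alpha\cdot\pa_\alpha .
\]
By (\ref{inv}), every $f\in\cH_\bj$ therefore satisfies
\be\label{step}
J(J+1)\,f=\sum_{i<j}[z_i|z_j\ket\,F_{ij}f .
\ee
Each $F_{ij}f$ is again an intertwiner, with $J$ lowered by one, so (\ref{step}) applies to it in turn. After $J$ steps we have a sum over sequences of $J$ pairs $(ij)$. The $F_{ij}$ commute with each other, and there are $J!/k!$ sequences in which each pair $(ij)$ occurs $k_{ij}$ times. Hence, with $F^k\equiv\prod_{i<j}F_{ij}^{k_{ij}}$,
\be\label{iter}
J!\,(J+1)!\,f=\sum_{k:\ \sum_{i<j}k_{ij}=J}\frac{J!}{k!}\,[z]^k\,F^kf .
\ee
The polynomial $F^kf$ has degree zero, so it is the number $\bra 1|F^kf\ket=\bra [z]^k|f\ket=k!\,\bra k|f\ket$. By homogeneity this vanishes unless $k\in K_\bj$. Thus (\ref{iter}) reads $(J+1)!\,|f\ket=\sum_{k\in K_\bj}k!\,|k\ket\bra k|f\ket$.
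\end{proof}

The case $n=4$ is Theorem III.2 of \cite{FH}. Note that $f$ was an arbitrary intertwiner, so the argument also proves that the states $|k\ket$ span $\cH_\bj$.

\subsection{Coherent Intertwiners}

The group integral, which is the input of the earlier route, is now a consequence. Let $\kappa(z)=\prod_i[w_i|z_i\ket^{2j_i}/(2j_i)!$, and let $\check w=(-\bar\beta,\bar\alpha)$ denote the conjugate of a spinor $w=(\alpha,\beta)$. Taylor's formula gives $\bra\kappa|k\ket=(\check w|k\ket=\overline{(w|k\ket}$ for $k\in K_\bj$. The group average of $\kappa$ is its orthogonal projection on $\cH_\bj$, and by Theorem \ref{thm_main} the sum in (\ref{res}) is this projector. Therefore
\be
\int\rd g\,\prod_i\frac{[w_i|g|z_i\ket^{2j_i}}{(2j_i)!}=\sum_{k\in K_\bj}\frac{(w|k\ket\,(z|k\ket}{\|k\|^2},
\ee
which is the relation between the continuous and discrete bases found in \cite{FHexact}.

\section{The 4-valent Case}\label{sec_four}

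For $n=4$ the elements of $K_\bj$ are parametrized by three spins with $S+T+U=J$:
\be\label{STU}
\begin{aligned}
k_{12}&=j_1+j_2-S,&\qquad k_{13}&=j_1+j_3-T,&\qquad k_{14}&=j_1+j_4-U,\\
k_{34}&=j_3+j_4-S,& k_{24}&=j_2+j_4-T,& k_{23}&=j_2+j_3-U.
\end{aligned}
\ee
We write $k=k(\bj,S,T)$, $|S,T\ket=|k\ket$ and $\|S,T\|=\|k\|$. A state with a negative $k_{ij}$ is zero by convention.

\subsection{Overcompleteness}

Introduce six independent variables $\tau_{ij}$, $i<j$, and let $\widehat\cH_\bj$ be the span of the monomials $|k)\equiv\tau^k/k!$ with $k\in K_\bj$. The substitution $\tau_{ij}\mapsto[z_i|z_j\ket$ defines a map $\phi:\widehat\cH_\bj\to\cH_\bj$ that sends $|k)$ to $|k\ket$. It annihilates the multiples of the Pl\"ucker quadric
\be
R\equiv\tau_{12}\tau_{34}-\tau_{13}\tau_{24}+\tau_{14}\tau_{23}.
\ee
The converse is Theorem III.1 of \cite{FH}, and the classical straightening argument \cite{RTW} proves it quickly. Below, $\bj-\frac N2$ means that every spin is lowered by $N/2$.

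\begin{theorem}\label{thm_rel}
The kernel of $\phi$ is $R\,\widehat\cH_{\bj-\frac12}$. Equivalently, every linear relation among the discrete states is a combination of the relations
\be\label{rel}
(k_{12}+1)(k_{34}+1)|S-1,T\ket-(k_{13}+1)(k_{24}+1)|S,T-1\ket+k_{14}k_{23}|S,T\ket=0,
\ee
where $k=k(\bj,S,T)\in K_\bj$ and $k_{14},k_{23}\geq1$.
\end{theorem}

\begin{proof}
Modulo $R$ we can eliminate every factor $\tau_{14}\tau_{23}$. So it suffices to show that the states with $\min(k_{14},k_{23})=0$ are independent. This condition fixes $U$, so these states have distinct values of $k_{12}$. Given a nontrivial relation among them, divide by the lowest power of $[z_1|z_2\ket$ that occurs and set $z_1=z_2$. Exactly one nonzero product of brackets survives, which is a contradiction. Finally, the left side of (\ref{rel}) is the expansion of $\phi(R\,\tau^m/m!)$, where $m$ is $k$ with $k_{14}$ and $k_{23}$ lowered by one.
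\end{proof}

\subsection{Recovering the Orthogonal Basis}

The orthogonal state $|S\ket$ is the contraction of two 3-valent discrete states,
\be\label{Sdef}
(z_i|S\ket\equiv\frac{[z_1|z_2\ket^{k_{12}}[z_3|z_4\ket^{k_{34}}}{k_{12}!\,k_{34}!}
\int\rd\mu(z)\,\frac{[z_1|\check z\ket^{k_1}[z_2|\check z\ket^{k_2}}{k_1!\,k_2!}\,h(z),
\qquad h(z)\equiv\frac{[z|z_3\ket^{k_3}[z|z_4\ket^{k_4}}{k_3!\,k_4!},
\ee
with $k_{1,2}=S\pm(j_1-j_2)$ and $k_{3,4}=S\pm(j_3-j_4)$. Theorem III.4 of \cite{FH} then reduces to the binomial formula.

\begin{theorem}
We have $|S\ket=\sum_T|S,T\ket$.
\end{theorem}

\begin{proof}
Under the integral, $[z_i|\check z\ket=\alpha_i\bar\alpha+\beta_i\bar\beta$ acts on $h$ as the derivative along $z_i$. The integral is therefore the coefficient of $x^{k_1}y^{k_2}$ in $h(xz_1+yz_2)$. Expanding the two binomials gives the sum of $\prod_{i\leq2<j}[z_i|z_j\ket^{k_{ij}}/k_{ij}!$ over
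\[
k_{13}+k_{14}=k_1,\quad k_{23}+k_{24}=k_2,\quad k_{13}+k_{23}=k_3,\quad k_{14}+k_{24}=k_4 .
\]
These conditions describe exactly the $k\in K_\bj$ with the given value of $S$.
\end{proof}

The $T$ and $U$ channels follow by ordering the legs as $(1,3,2,4)$ and $(1,4,2,3)$. This inserts the signs $(-1)^{k_{23}}$ and $(-1)^{k_{24}+k_{34}}$ in the sums at fixed $T$ and fixed $U$ respectively.\footnote{The second exponent is printed as $k_{23}+k_{34}$ in \cite{FH}.}

\section{Scalar Products}\label{sec_scalar}

The Gaussian determinant is used a second time in \cite{FH}, to compute $\bra S,T|S',T'\ket$ (Lemmas IV.1 and IV.2 there). We now deduce this result from Theorem \ref{thm_main}.

Let $\bra\cdot|\cdot\ket_0$ be the Bargmann product in the variables $\tau_{ij}$, so that $\bra\tau^k|\tau^{k'}\ket_0=k!\,\delta_{kk'}$. We equip $\widehat\cH_\bj$ with $(\cdot|\cdot)\equiv(J+1)!\,\bra\cdot|\cdot\ket_0$, which makes it the auxiliary Hilbert space of \cite{FH}. The vectors $|k)/\|k\|$ are then orthonormal, and Theorem \ref{thm_main} says that $\phi\phi^\dagger=1$. Hence $\Pi\equiv\phi^\dagger\phi$ is the orthogonal projector onto $(\ker\phi)^\perp$, and
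\be\label{gram}
\bra k|k'\ket=(k|\Pi|k').
\ee
The adjoint of multiplication by $R$ for $\bra\cdot|\cdot\ket_0$ is the Laplacian
\be
\Delta\equiv\pa_{12}\pa_{34}-\pa_{13}\pa_{24}+\pa_{14}\pa_{23},\qquad \pa_{ij}\equiv\pa/\pa\tau_{ij}.
\ee
By Theorem \ref{thm_rel}, $\Pi$ is therefore the projector onto the harmonic polynomials along the multiples of $R$. Such projectors have a classical closed form \cite{DX}, which we verify directly.

\begin{lemma}\label{lem_proj}
On $\widehat\cH_\bj$,
\be\label{proj}
\Pi=\sum_{0\leq N\leq J/2}c_N\,R^N\Delta^N,\qquad c_N\equiv\frac{(-1)^N}{N!}\frac{(J-N+1)!}{(J+1)!}.
\ee
\end{lemma}

\begin{proof}
The right side changes any $p\in\widehat\cH_\bj$ by a multiple of $R$, so we only have to show that its values are harmonic. For $q$ homogeneous of degree $d$, the Leibniz rule gives $\Delta Rq=R\Delta q+(d+3)q$. By induction, $\Delta R^Nq=R^N\Delta q+N(d+N+2)R^{N-1}q$. Taking $q=\Delta^Np$, for which $d=J-2N$, we get
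\[
\Delta R^N\Delta^Np=R^N\Delta^{N+1}p+N(J-N+2)\,R^{N-1}\Delta^Np .
\]
Since $N(J-N+2)\,c_N=-c_{N-1}$, the sum over $N$ with coefficients $c_N$ telescopes. Its last term vanishes because $\Delta^{N+1}p=0$ when $2N+2>J$.
\end{proof}

For the product $(\cdot|\cdot)$, the adjoint of $R$ satisfies $(R^\dagger)^N=\frac{(J+1)!}{(J-2N+1)!}\Delta^N$ on $\widehat\cH_\bj$. With this substitution (\ref{proj}) is the formula of Lemma IV.2 of \cite{FH}. Its matrix elements involve the coefficient of $\tau^k$ in $R^N\tau^m$, for $k=k(\bj,S,T)$ and $m=k(\bj-\frac N2,s,t)$. By the multinomial theorem this coefficient is
\be
R^{(s,t)}_{(S,T)}(N)=\frac{(-1)^{t-T+N}\,N!}{(s-S+N)!\,(t-T+N)!\,(S-s+T-t-N)!},
\ee
understood to be zero when a factorial has a negative argument.

\begin{lemma}
The overlaps of the discrete states are
\be\label{scalar}
\bra S,T|S',T'\ket=\sum_{0\leq N\leq J/2}\frac{(-1)^N(J-N+1)!}{N!}\sum_{s,t}\frac{R^{(s,t)}_{(S,T)}(N)\,R^{(s,t)}_{(S',T')}(N)}{\prod_{i<j}k_{ij}(\bj-\frac N2,s,t)!},
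\ee
where $(s,t)$ runs over the labels of $K_{\bj-\frac N2}$. The term $N=0$ equals $\|S,T\|^2\delta_{SS'}\delta_{TT'}$.
\end{lemma}

\begin{proof}
By (\ref{gram}) and (\ref{proj}), the left side is $(J+1)!\sum_Nc_N\bra\Delta^N\tau^k/k!\,|\,\Delta^N\tau^{k'}/k'!\ket_0$. Insert the orthonormal basis $\tau^m/\sqrt{m!}$ and use $\bra\tau^m|\Delta^N\tau^k/k!\ket_0=\bra R^N\tau^m|\tau^k/k!\ket_0=R^{(s,t)}_{(S,T)}(N)$.
\end{proof}

For example, four spins $1/2$ give three states, one for each term of $R$. Their Gram matrix (\ref{scalar}) is $6\cdot\mathbf 1-2rr^t$ with $r=(1,-1,1)^t$. Its eigenvalues are $6,6,0$, as (\ref{res}) requires.

\section{The Twisted Action}\label{sec_action}

The last theorem of \cite{FH} rewrites the on-shell action of the 20j symbol. It is independent of the results above. The proof below is the computation of \cite{FH}, shortened by measuring the angles in each face from their mean.

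Let $a,b,i,j$ denote distinct elements of $\{1,\dots,5\}$. Tetrahedron $a$ carries labels $k^a_{ij}=k^a_{ji}$ with $\sum_{b}k^a_{ib}=2j_{ai}$, where $j_{ai}=j_{ia}$. Let $\alpha^{ai}_j$ be the angle, in face $i$ of tetrahedron $a$, between the frame vector and the edge $(ij)$. The action in question is the total phase $I\equiv\frac12\sum_{a,i,j}k^a_{ij}\,\alpha^{ai}_j$ of the five bracket products.

\begin{theorem}
For any real values of the $\alpha^{ai}_j$,
\be
I=\sum_{a<i}j_{ai}\,\xi^{ai}+\sum_a\sum_{i<j}k^a_{ij}\,\alpha^a_{ij},
\ee
where $\xi^{ai}\equiv\frac13\sum_{b\neq a,i}(\alpha^{ai}_b+\alpha^{ia}_b)$ and $\alpha^a_{ij}\equiv\frac16\sum_{b\neq a,i,j}(\alpha^{ai}_j-\alpha^{ai}_b+\alpha^{aj}_i-\alpha^{aj}_b)$.
\end{theorem}

\begin{proof}
In terms of the means $m^{ai}=\frac13\sum_{b\neq a,i}\alpha^{ai}_b$, the definitions read $\xi^{ai}=m^{ai}+m^{ia}$ and $2\alpha^a_{ij}=(\alpha^{ai}_j-m^{ai})+(\alpha^{aj}_i-m^{aj})$. Hence $\sum_a\sum_{i<j}k^a_{ij}\alpha^a_{ij}=I-\sum_{a,i}j_{ai}m^{ai}=I-\sum_{a<i}j_{ai}\xi^{ai}$.
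\end{proof}

\section{Discussion}

We obtained the resolution of the identity in the discrete basis, for all valences and spins, by iterating the single relation (\ref{step}). The proof also explains the weights. The $J$ successive removals of a bracket produce $J!\,(J+1)!$, and the brackets of a given state can be removed in $J!/k!$ different orders. The group integral and the spanning property, which earlier derivations take as input, come out as consequences.

For $n=4$ the theorem identifies the intertwiners isometrically with harmonic polynomials in six variables, and this accounts for the alternating sum in their scalar product. We have not revisited the Racah formula for general graphs, which \cite{FH} derives from \cite{FHexact}, or the stationary phase analysis that leads from the 20j symbol to the action $I$.

\begin{thebibliography}{99}

\bibitem{Schwinger} J.~Schwinger, \emph{On Angular Momentum}, U.S. Atomic Energy Commission report NYO-3071 (1952).

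\bibitem{Bargmann} V.~Bargmann, ``On the representations of the rotation group,'' Rev. Mod. Phys. {\bf 34}, 829 (1962).

\bibitem{FH} L.~Freidel and J.~Hnybida, ``A Discrete and Coherent Basis of Intertwiners,'' arXiv:1305.3326.

\bibitem{LS} E.~R.~Livine and S.~Speziale, ``A new spinfoam vertex for quantum gravity,'' Phys. Rev. D {\bf 76}, 084028 (2007).

\bibitem{FHexact} L.~Freidel and J.~Hnybida, ``On the exact evaluation of spin networks,'' arXiv:1201.3613.

\bibitem{thesis} J.~Hnybida, ``Generating Functionals for Spin Foam Amplitudes,'' arXiv:1411.2049.

\bibitem{FL} L.~Freidel and E.~R.~Livine, ``U(N) Coherent States for Loop Quantum Gravity,'' arXiv:1005.2090.

\bibitem{BL} V.~Bonzom and E.~R.~Livine, ``Generating Functions for Coherent Intertwiners,'' arXiv:1205.5677.

\bibitem{H} J.~Hnybida, ``Spin Foams Without Spins,'' arXiv:1508.01416.

\bibitem{BGHY} E.~Bianchi, J.~Guglielmon, L.~Hackl and N.~Yokomizo, ``Loop expansion and the bosonic representation of loop quantum gravity,'' arXiv:1609.02219.

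\bibitem{FLfine} L.~Freidel and E.~R.~Livine, ``The Fine Structure of SU(2) Intertwiners from U(N) Representations,'' arXiv:0911.3553.

\bibitem{BS} K.~S.~D.~Beach and A.~W.~Sandvik, ``Some formal results for the valence bond basis,'' arXiv:cond-mat/0605103.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press (1939), Chapter II.

\bibitem{RTW} G.~Rumer, E.~Teller and H.~Weyl, ``Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten,'' Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl., 499 (1932).

\bibitem{DX} C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal Polynomials of Several Variables}, Cambridge University Press (2001).

\end{thebibliography}

\end{document}
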